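\documentclass[12pt]{amsart}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Cor}{Cor}

\title[Binary sequences via the unit circle]{Binary sequences with a low correlation via the unit circle of a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
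Large families of binary sequences with a low correlation are needed in communications and cryptography, and the known algebraic constructions cover only special lengths. Using cyclotomic function fields, Jin, Ma and Xing proved that for every odd prime power $q$ there are $q-2$ binary sequences of length $q+1$ with correlation at most $4+\lfloor 2\sqrt q\rfloor$. We give a short proof of this theorem. The sequences are defined by one trace formula, and a double count on the unit circle of $\F_{q^2}$ turns each correlation, up to four terms, into the character sum of an explicit cubic. The only non-elementary input is Hasse's bound for elliptic curves, which the original proof also uses.
\end{abstract}

\maketitle

\section{Introduction}
In a code-division multiple access system, each user is assigned a periodic sequence, and the interference between users is governed by the correlation of these sequences. One therefore wants large families with a low correlation, for as many lengths as possible. The classical families of Gold \cite{Gold} and Kasami \cite{Kas} have length $2^n-1$. Jin, Ma and Xing \cite{JMXeven} reached the length $2^n+1$ by means of cyclotomic function fields.

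In odd characteristic, binary sequences are usually obtained from the quadratic character. In 2006, Rushanan \cite{Rus} studied the Weil sequences, which have prime length. In 2010, Yu and Gong \cite{YG} wrote a Sidelnikov sequence of period $q^2-1$ as a $(q-1)\times(q+1)$ array and took sequences of length $q-1$ from its columns. More families of prime length and of length $q-1$ were given in \cite{Jin21}. In 2022, Jin, Ma and Xing \cite{JMX} obtained the length $q+1$ for every odd prime power $q$, again from cyclotomic function fields. Later papers \cite{JMXZ,LZF} use elliptic function fields to reach further lengths, with larger bounds on the correlation. We know of no earlier proof of the theorem of \cite{JMX} other than the one by cyclotomic function fields.

\subsection{Our main result and techniques}
We give a new proof of \cite[Theorem 3.17]{JMX}: \emph{for every odd prime power $q$, there is a family of $q-2$ binary sequences of length $q+1$ whose correlation is at most $4+\lfloor2\sqrt q\rfloor$.} The sequences are
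\[
s_{i,j}=\eta\bigl(\Tr(g^{\,i+(q-1)j})+2\bigr),\qquad 1\le i\le q-2,\quad 0\le j\le q.
\]
Here $g$ is a primitive element of $\F_{q^2}$, $\Tr$ is the trace to $\F_q$, and $\eta$ is $1$ on squares (including $0$) and $-1$ on non-squares.

The idea is as follows. The elements of norm $1$ form a circle $U$ with $q+1$ points in the plane $\F_{q^2}$. Each cyclic shift of each sequence lists the quadratic characters of an affine function $f_\alpha(x)=\Tr(\alpha x)+2$ on $U$. To correlate $f_\alpha$ with $f_\beta$, we sort the points of $U$ by the ratio $\lambda=f_\alpha(x)/f_\beta(x)$. The points with a given ratio lie on a line, and the number of points in which a line meets $U$ is read off from a discriminant $D(\lambda)$, which is quadratic in $\lambda$. What remains is the character sum of the cubic $\lambda D(\lambda)$, and Hasse's bound applies.

Table~\ref{tab:1} compares the two proofs. Most of the work in \cite{JMX} goes into constructing the cyclic action and selecting $q-2$ inequivalent functions. Here a cyclic shift multiplies $\alpha$ by an element of $U$, so it is enough to take one $\alpha$ of each norm other than $0$ and $1$. Hasse's bound is the genus one case of the Serre bound, which is the case needed in \cite{JMX}. So no new tool is brought in to replace those that are removed.

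\begin{table}[ht]
\caption{The two proofs}\label{tab:1}
\centering\small
\begin{tabular}{@{}p{0.2\textwidth}p{0.42\textwidth}p{0.3\textwidth}@{}}
\toprule
Step & Jin, Ma and Xing \cite{JMX} & This paper\\ \midrule
Cyclic action & Galois group of a subfield of a cyclotomic function field & Multiplication in $U$\\ \midrule
Choice of $q-2$ functions & Equivalence classes in a Riemann--Roch space, Artin symbols, two types of representatives & $\alpha=g,g^2,\dots,g^{q-2}$\\ \midrule
Reduction to a curve & Kummer extensions and the Hurwitz formula, type by type & One double count\\ \midrule
Final estimate & Serre bound in genus at most $1$ & Hasse bound\\ \bottomrule
\end{tabular}
\end{table}

Several ingredients come from earlier work. From \cite{JMX} we keep the plan of applying $\eta$ to functions with at most two zeros, and of setting aside the four terms where a function vanishes. In fact our formula describes essentially the same sequences (Remark~\ref{rem:same}). Counting roots on the unit circle is a standard device in the study of correlation, going back to Niho \cite{Niho}. Summing over the fibres of a ratio of quadratics is a method of Jacobsthal and Williams \cite{W70}. Our Proposition~\ref{prop:identity} is a version on $U$ of Williams' formula for a product of two quadratics \cite{W79}, which Nica \cite{Nica} has also derived by double counting; we prove it in full. Our contribution is the trace description of the family and the resulting short proof.

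\subsection{Organization of this paper}
Section~\ref{sec:2} fixes notation and recalls Hasse's bound. Section~\ref{sec:3} contains the construction and the proof. Section~\ref{sec:4} shows how to generate the sequences by a linear recurrence and works out an example.

\section{Preliminaries}\label{sec:2}
Throughout the paper, $q$ is an odd prime power.

\subsection{Binary sequences and their correlation}
A binary sequence of length $n$ is a vector in $\{1,-1\}^n$, with indices read modulo $n$. For two such sequences, put
\[
C_t(\bu,\bv)=\sum_{j=0}^{n-1}u_jv_{j+t},\qquad 0\le t\le n-1.
\]
This is an autocorrelation if $\bu=\bv$ and a cross-correlation otherwise. The correlation $\Cor(\mS)$ of a family $\mS$ is the maximum of $|C_t(\bu,\bv)|$ over all $\bu,\bv\in\mS$ and all $t$ such that $\bu\ne\bv$ or $t\ne0$.

\subsection{The unit circle}
For $y\in\F_{q^2}$, write $\bar y=y^q$. The trace $\Tr(y)=y+\bar y$ and the norm $\Nm(y)=y\bar y$ lie in $\F_q$. Fix a primitive element $g$ of $\F_{q^2}$. Then $\Nm(g)=g^{q+1}$ has order $q-1$, while $\theta=g^{q-1}$ has order $q+1$ and generates the unit circle
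\[
U=\{x\in\F_{q^2}:\Nm(x)=1\}.
\]

\subsection{Quadratic character sums}
Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. It is multiplicative, and $\sum_{\lambda\in\F_q}\chi(\lambda)=0$. The map $\eta:\F_q\to\{1,-1\}$ agrees with $\chi$ except that $\eta(0)=1$.

Hasse's theorem \cite[Theorem V.1.1]{Sil} states that $|\#E(\F_q)-q-1|\le2\sqrt q$ for every elliptic curve $E$ over $\F_q$. We use it in the following standard form.

\begin{lemma}\label{lem:hasse}
If $h\in\F_q[T]$ has degree $3$, then $\bigl|\sum_{\lambda\in\F_q}\chi(h(\lambda))\bigr|\le\lfloor2\sqrt q\rfloor$.
\end{lemma}
\begin{proof}
The sum is an integer $S$. If $h$ has no repeated root, then $Y^2=h(T)$ is an elliptic curve with $q+1+S$ rational points, and Hasse's theorem applies. Otherwise $h=c(T-r)^2(T-r')$ with $c,r,r'\in\F_q$, and $S=-\chi(c(r-r'))$.
\end{proof}

\section{Binary sequences with a low correlation of length $q+1$}\label{sec:3}
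For $\alpha\in\F_{q^2}$, define $f_\alpha:U\to\F_q$ by
\[
f_\alpha(x)=\Tr(\alpha x)+2.
\]

\subsection{Lines and the unit circle}
We first count the points of $U$ on a line.

\begin{lemma}\label{lem:line}
Let $c\in\F_{q^2}$ and $e\in\F_q$, not both zero. Then
\[
\#\{x\in U:\Tr(cx)+2e=0\}=1-\chi\bigl(e^2-\Nm(c)\bigr).
\]
In particular, each $f_\alpha$ has at most two zeros.
\end{lemma}
\begin{proof}
If $c=0$, both sides are $0$. If $c\neq0$, substitute $y=cx$. We must count the $y\in\F_{q^2}$ with trace $-2e$ and norm $\Nm(c)$, that is, with
\[
(T-y)(T-\bar y)=T^2+2eT+\Nm(c).
\]
If the right side is irreducible over $\F_q$, both of its roots qualify. If it has a double root, that root qualifies. If it has two distinct roots in $\F_q$, neither qualifies, because each has $y=\bar y$. In these three cases $\chi(e^2-\Nm(c))$ equals $-1$, $0$ and $1$, respectively.
\end{proof}

\subsection{A character sum identity}
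Next we sum over the lines $f_\alpha=\lambda f_\beta$.

\begin{prop}\label{prop:identity}
For distinct $\alpha,\beta\in\F_{q^2}$, we have
\[
\sum_{x\in U}\chi\bigl(f_\alpha(x)f_\beta(x)\bigr)=-\sum_{\lambda\in\F_q}\chi\bigl(\lambda D(\lambda)\bigr),
\]
where $D(T)=(1-\Nm(\beta))T^2+(\Tr(\alpha\bar\beta)-2)T+1-\Nm(\alpha)$.
\end{prop}
\begin{proof}
For all $A,B\in\F_q$,
\begin{equation}\label{eq:ratio}
\chi(AB)=\sum_{\lambda\in\F_q,\ A=\lambda B}\chi(\lambda).
\end{equation}
Indeed, if $B\ne0$, the only term is $\chi(A/B)=\chi(AB)$. If $B=0$, the sum is empty or runs over all of $\F_q$, so it vanishes.

The equation $f_\alpha(x)=\lambda f_\beta(x)$ reads $\Tr((\alpha-\lambda\beta)x)+2(1-\lambda)=0$. Since $\alpha\ne\beta$, the elements $\alpha-\lambda\beta$ and $1-\lambda$ are not both zero. By Lemma~\ref{lem:line}, the number of solutions $x\in U$ is
\[
1-\chi\bigl((1-\lambda)^2-\Nm(\alpha-\lambda\beta)\bigr)=1-\chi(D(\lambda)).
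\]
Taking $A=f_\alpha(x)$ and $B=f_\beta(x)$ in \eqref{eq:ratio} and summing over $x$ therefore gives
\[
\sum_{x\in U}\chi\bigl(f_\alpha(x)f_\beta(x)\bigr)
=\sum_{\lambda\in\F_q}\chi(\lambda)\bigl(1-\chi(D(\lambda))\bigr)
=-\sum_{\lambda\in\F_q}\chi\bigl(\lambda D(\lambda)\bigr).\qedhere
\]
\end{proof}

\subsection{The sequences and their correlation}
For $1\le i\le q-2$, define
\begin{equation}\label{eq:seq}
\bs_i=(s_{i,0},\dots,s_{i,q}),\qquad s_{i,j}=\eta\bigl(\Tr(g^i\theta^j)+2\bigr).
\end{equation}
One estimate covers both autocorrelation and cross-correlation.

\begin{prop}\label{prop:cor}
Let $1\le i,k\le q-2$ and $0\le t\le q$, with $i\ne k$ or $t\ne0$. Then
\[
|C_t(\bs_i,\bs_k)|\le4+\lfloor2\sqrt q\rfloor.
\]
\end{prop}
\begin{proof}
Put $\alpha=g^i$ and $\beta=g^k\theta^t$, so that
\[
C_t(\bs_i,\bs_k)=\sum_{x\in U}\eta(f_\alpha(x))\,\eta(f_\beta(x)).
\]
By Lemma~\ref{lem:line}, replacing $\eta$ by $\chi$ changes at most four terms, each by $1$.

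We have $\Nm(\alpha)=\Nm(g)^i$ and $\Nm(\beta)=\Nm(g)^k$, where $\Nm(g)$ has order $q-1$. Thus $\alpha=\beta$ would force $i=k$ and then $t=0$. So $\alpha\ne\beta$, and Proposition~\ref{prop:identity} applies. Also $\Nm(\beta)\ne1$, so $TD(T)$ has degree $3$. By Lemma~\ref{lem:hasse},
\[
|C_t(\bs_i,\bs_k)|\le4+\Bigl|\sum_{\lambda\in\F_q}\chi\bigl(\lambda D(\lambda)\bigr)\Bigr|\le4+\lfloor2\sqrt q\rfloor.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every odd prime power $q$, there is a family $\mS$ of $q-2$ binary sequences of length $q+1$ such that
\[
\Cor(\mS)\le4+\lfloor2\sqrt q\rfloor.
\]
\end{theorem}
\begin{proof}
If $q>9$, then $4+2\sqrt q<q+1$. Proposition~\ref{prop:cor} then shows that the $q-2$ sequences \eqref{eq:seq} are distinct, even up to cyclic shifts, and satisfy the bound. If $q\le9$, the bound is at least the length $q+1$, so any $q-2$ distinct sequences satisfy it.
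\end{proof}

The proof is now complete. The following remark serves only to compare the two constructions.

\begin{rem}\label{rem:same}
The sequences of \cite{JMX} are $(\eta(z_i(\sigma^jP_0)))_{0\le j\le q}$. Here $P_0$ is the zero of $u$ in $\F_q(u)$, $\sigma(u)=-\Nm(g)/(u-\Tr(g))$, and $z_i$ is a polynomial in $\F_q[u]$ of degree at most $2$ divided by $(u-g)(u-\bar g)$. Put
\[
X=\frac{\bar g\,(u-g)}{g\,(u-\bar g)}.
\]
Then $X(P_0)=1$ and $\sigma(X)=\theta^{-1}X$, so $X(\sigma^jP_0)=\theta^j$. Comparing dimensions over $\F_q$ shows that $z_i=c_iX+\bar c_iX^{-1}+2e_i$ with $c_i\in\F_{q^2}$ and $e_i\in\F_q$.

The $z_i$ are chosen in \cite{JMX} so that $z_i$ is proportional to $\sigma^t(z_k)$, for $0\le t\le q$, only when $i=k$ and $t=0$. This forces $c_ie_i\ne0$, and it forces the elements $c_i/e_i$ to have distinct norms. No $z_i$ has a double zero, so none of these norms is $1$. Hence, up to order, cyclic shifts and overall signs, those sequences agree with \eqref{eq:seq} wherever $z_i\ne0$. The proof of Proposition~\ref{prop:cor} allows arbitrary signs at the zeros, so it gives the bound for the original family too.
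\end{rem}

\section{Algorithm and a numerical example}\label{sec:4}
The traces $m_k=\Tr(g^k)$ satisfy a linear recurrence of order two. Hence the family \eqref{eq:seq} can be generated with arithmetic in $\F_q$ alone.

\begin{itemize}
\item Step 1: Choose a primitive polynomial $T^2+aT+b\in\F_q[T]$.
\item Step 2: Set $m_0=2$ and $m_1=-a$, and compute $m_k=-am_{k-1}-bm_{k-2}$ for $2\le k\le q^2-2$.
\item Step 3: Output $s_{i,j}=\eta(m_{i+(q-1)j}+2)$ for $1\le i\le q-2$ and $0\le j\le q$.
\end{itemize}

\begin{ex}
Take $q=11$ and the primitive polynomial $T^2+7T+2$. Then
\[
(m_0,\dots,m_{11})=(2,4,1,7,4,2,0,7,6,10,6,4),\qquad m_{k+12}=2m_k.
\]
The nine sequences are listed below, where $\oplus$ marks an entry $\eta(0)=1$.
\[
\begin{array}{c|cccccccccccc}
\bs_1&-&-&\oplus&-&-&+&+&+&+&-&-&\oplus\\
\bs_2&+&-&+&+&-&\oplus&+&+&+&\oplus&-&+\\
\bs_3&+&-&-&+&+&+&-&+&+&-&+&+\\
\bs_4&-&+&-&+&-&-&+&\oplus&+&\oplus&+&-\\
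\bs_5&+&+&-&-&+&+&\oplus&-&-&-&-&\oplus\\
\bs_6&-&-&-&-&-&-&-&+&+&-&+&+\\
\bs_7&+&-&-&+&+&-&-&+&-&+&+&-\\
\bs_8&-&-&-&-&+&-&-&-&-&+&+&+\\
\bs_9&+&+&-&+&\oplus&\oplus&+&-&+&+&+&+
\end{array}
\]
For $\alpha=g$ and $\beta=g^2$, we get $D(T)=8T^2+6T+10$. The values of $\lambda D(\lambda)$ at $\lambda=1,\dots,10$ are $2,9,3,10,1,2,6,6,6,10$. Three are squares and seven are not, so the right side of Proposition~\ref{prop:identity} equals $4$. This matches the sum of $s_{1,j}s_{2,j}$ over the eight positions where neither entry is marked. The other four positions contribute $2$, and $C_0(\bs_1,\bs_2)=6$.
\end{ex}

\end{document}
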